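\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newcommand{\III}{\mathbb{I}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\scal}{\mathrm{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\dd}{\,\mathrm{d}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\title{On the weak compactness of closed Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the weak compactness theorem of Fang and Li: closed Ricci flows of a fixed dimension on a fixed time interval, with their spacetime distances, are precompact in the pointed Gromov--Hausdorff sense. No curvature or entropy bound is assumed. We count separated points by following the conditional entropy of their conjugate heat kernels. The argument needs the maximum principle and Perelman's formula for the $\FF$-functional, but no volume estimate and no pointwise heat kernel bound.
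\end{abstract}

\tableofcontents

\section{Introduction}

Let $M^n$ be a closed connected manifold. Hamilton's Ricci flow \cite{Ham82} deforms a Riemannian metric on $M$ according to
\begin{align*}
\partial_t g(t)=-2\Ric(g(t)).
\end{align*}
Its singularities are studied by rescaling and passing to a limit, as in Perelman's work \cite{Per02}, so one needs to know when a sequence of flows has a convergent subsequence.

Hamilton \cite{Ham95} obtained smooth limits from bounds on the curvature and the injectivity radius. For noncollapsed flows with only a scalar curvature bound, singular limits were constructed by Chen--Wang \cite{CW20} in the K\"ahler case and by Bamler \cite{Bam18} in general. Bamler's theory of $\mathbb F$-convergence \cite{Bam20a,Bam23,Bam20b} dispenses with curvature assumptions by viewing a flow through its conjugate heat kernel measures $\nu_{x^*;t}$. Fang and Li \cite{FL25} used the same measures to make the whole spacetime into a metric space, and proved compactness in the ordinary Gromov--Hausdorff sense. We recall their setting.

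Fix $T\in(0,+\infty]$ and $\sigma\in(0,1/100]$, and put
\begin{align*}
\III=[-(1-2\sigma)T,0],\qquad \III^+=[-(1-\sigma)T,0],\qquad \III^{++}=[-T,0].
\end{align*}
All three intervals mean $(-\infty,0]$ when $T=+\infty$.

\begin{defn}[Moduli space]
We write $\MM(n,T)$ for the class of Ricci flows $\XX=\{M^n,(g(t))_{t\in\III^{++}}\}$ on closed connected $n$-manifolds.
\end{defn}

A spacetime point is written $x^*=(x,t)$, and $\tf(x^*)=t$ is its time. We abbreviate by $W^t(x^*,y^*)$ the $W_1$-Wasserstein distance between $\nu_{x^*;t}$ and $\nu_{y^*;t}$ in $(M,g(t))$.

\begin{defn}[Spacetime distance, \cite{FL25}]
Let $x^*,y^*\in M\times\III^+$, and let $t_-\le t_+$ be their times in increasing order. Then
\begin{align}\label{eq:dstar}
d^*(x^*,y^*):=\inf_{\tau\in\III^+,\ \tau\le t_-}\max\left\{\sqrt{t_+-\tau},\ W^\tau(x^*,y^*)\right\}.
\end{align}
\end{defn}

This is a metric (see Lemma \ref{lem:metric}). We restrict it to $M\times\III$, and $B^*(p^*,r)$ always denotes an open ball of $(M\times\III,d^*)$. Our purpose is to give a new proof of the following result, which is \cite[Theorem 1.3]{FL25}.

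\begin{thm}[Weak compactness]\label{thm:main}
Let $\XX^i=\{M_i^n,(g_i(t))_{t\in\III^{++}}\}\in\MM(n,T)$ and $p_i^*\in M_i\times\III$. If $T=+\infty$, suppose that $\limsup_{i\to\infty}\tf_i(p_i^*)>-\infty$. Then, along a subsequence,
\begin{align*}
(M_i\times\III,d_i^*,p_i^*,\tf_i)\xrightarrow[i\to\infty]{\quad\mathrm{pGH}\quad}(Z,d_Z,p_\infty,\tf).
\end{align*}
The metric space $(Z,d_Z)$ is complete and separable, and its closed bounded subsets are compact; in particular, it is locally compact. The function $\tf:Z\to\III$ satisfies $|\tf(x)-\tf(y)|\le d_Z(x,y)^2$.
\end{thm}

As usual, the issue is to bound the number of separated points in a ball. Fang and Li do this by comparing volumes. They bound the volume of a $d^*$-ball from both sides in terms of the pointed Nash entropy, and then compare the entropies at different centers. Their proof draws on Bamler's lower and upper volume estimates \cite[Theorems 6.2, 8.1, 9.8]{Bam20a} and on his Harnack inequality for the Nash entropy \cite[Corollary 5.11]{Bam20a}. Behind those results are the variance monotonicity, the sharp gradient estimate and the pointwise heat kernel bounds of the same paper. An earlier covering lemma, for $P^*$-neighborhoods, is in \cite[Section 9]{Bam20a}.

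We count the points directly, without any of these results.

\begin{thm}[Packing estimate]\label{thm:packing}
Let $\XX\in\MM(n,T)$, $p^*\in M\times\III$, $L\ge1$ and $\ep\in(0,1]$, and let $r>0$ satisfy $2r^2\le\sigma T$. If $N$ points of $B^*(p^*,Lr)$ have pairwise $d^*$-distance at least $\ep r$, then
\begin{align*}
N\le C\ep^{-n-2}e^{C\sqrt{|\log\ep|}},\qquad C=C(n,L).
\end{align*}
\end{thm}

The proof follows one quantity. Choose one of $m$ spacetime points uniformly at random, and sample a point of $M$ from its conjugate heat kernel at time $t$. Let $\EE(t)\in[0,\log m]$ be the conditional entropy of the choice given the sample. If the points are separated and have nearly the same time, then shortly before that time their kernels hardly overlap, and $\EE\le1$. If they lie in a ball of fixed radius, then at a definite earlier time their kernels are hard to tell apart, and $\EE\ge\log m-O(\sqrt{\log m})$. Between these two times, Perelman's inequality $\FF\le n/(2\tau)$ limits the change of $\EE$. This bounds $m$. Only ratios of heat kernels enter $\EE$, which is why collapsing plays no role.

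The tools have a long history. The number $\log m-\EE$ is a mutual information, also known as the Jensen--Shannon divergence \cite{Lin91}. Playing it against a packing number is the idea of Fano's method in statistics; see \cite{YB99}. The three lemmas of Section \ref{sec:prelim} are known, and we include their short proofs. Baudoin and Garofalo \cite{BG11} used the heat flow to prove volume doubling on a fixed manifold with $\Ric\ge0$. Chow and Koirala \cite{CK26} study divergences between conjugate heat kernels of a Ricci flow and their contraction backward in time. Our argument rests on a bound in the other direction, on how fast the contraction can be (Proposition \ref{prop:growth}). To our knowledge, this route to compactness is new.

The restatement of Theorem \ref{thm:main} in \cite[Theorem 3.20]{FL25} also describes the image of $\tf$. We include that supplement as Proposition \ref{prop:image}; it is the only place where we invoke a result of \cite{Bam20a}. The structure theory of noncollapsed limits, which Fang and Li go on to build from Theorem \ref{thm:main} and \cite{Bam20b}, is not reproved here.

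\subsection*{Organization of the paper}

Section \ref{sec:prelim} fixes notation and recalls three estimates for the heat equation and its conjugate. In Section \ref{sec:entropy}, we define $\EE$ and prove the three bounds just described. Theorems \ref{thm:packing} and \ref{thm:main} are proved in Section \ref{sec:limit}. Section \ref{sec:further} comments on the packing exponent and on the role of the Ricci flow equation.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\XX\in\MM(n,T)$, and all times belong to $\III^{++}$.

\subsection*{Conjugate heat kernel measures}

Let $\scal$ be the scalar curvature, $\square=\partial_t-\Delta$ and $\square^*=-\partial_t-\Delta+\scal$. The maximum principle, applied to $\square\scal=2|\Ric|^2\ge\frac2n\scal^2$, gives the standard bound
\begin{align}\label{eq:scal}
\scal(\cdot,t)\ge-\frac{n}{2(t-t_0)}\qquad\text{for } t>t_0,\ t_0\in\III^{++}.
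\end{align}

For $x^*=(x,t_0)$, the conjugate heat kernel $K(x^*;\cdot,\cdot)$ is the positive solution of $\square^*K=0$ on $\{t<t_0\}$ that tends to $\delta_x$ as $t\nearrow t_0$. It defines probability measures
\begin{align*}
\mathrm{d}\nu_{x^*;t}=K(x^*;\cdot,t)\dd V_{g(t)}\quad (t<t_0),\qquad \nu_{x^*;t_0}=\delta_x.
\end{align*}
For a smooth spacetime function $h$, the integral $\int_M h\dd\nu_{x^*;t}$ is continuous for $t\le t_0$, and integration by parts gives
\begin{align}\label{eq:duality}
\frac{\mathrm d}{\mathrm dt}\int_M h\dd\nu_{x^*;t}=\int_M\square h\dd\nu_{x^*;t}\qquad(t<t_0).
\end{align}

We use the Wasserstein distance in its Kantorovich--Rubinstein form: for $t\le\min\{\tf(x^*),\tf(y^*)\}$,
\begin{align}\label{eq:KR}
W^t(x^*,y^*)=\sup\left\{\int_M f\dd\nu_{y^*;t}-\int_M f\dd\nu_{x^*;t}\ \middle|\ f\in C^\infty(M),\ |\na f|_{g(t)}\le1\right\}.
\end{align}
If $\square u=0$, then Bochner's formula and the Ricci flow equation give
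\begin{align}\label{eq:bochner}
\square|\na u|^2=-2|\na^2u|^2,
\end{align}
so the heat flow preserves the condition $|\na u|\le1$. By \eqref{eq:duality}, it also preserves both integrals in \eqref{eq:KR}. Hence $W^t(x^*,y^*)$ is nondecreasing in $t$, as is well known; see \cite{MT10} and \cite[Lemma 2.7]{Bam20a}.

\subsection*{Three classical estimates}

For a positive solution of $\square^*v=0$, the identity $\partial_t\mathrm{d}V_{g(t)}=-\scal\dd V_{g(t)}$ and an integration by parts give
\begin{align}\label{eq:F}
\frac{\mathrm d}{\mathrm dt}\int_M v\log v\dd V_{g(t)}=\int_M\left(\frac{|\na v|^2}{v}+\scal v\right)\mathrm{d}V_{g(t)}=:\FF_t(v).
\end{align}
The first estimate is due to Perelman \cite[Section 1]{Per02}.

\begin{lem}\label{lem:perelman}
If $v=K(x^*;\cdot,\cdot)$ and $t<\tf(x^*)$, then $\FF_t(v)\le\dfrac{n}{2(\tf(x^*)-t)}$.
\end{lem}

\begin{proof}
Write $v=e^{-f}$, so that $\FF_t=\int_M(\scal+\Delta f)\dd\nu_{x^*;t}$. Perelman's formula (see also \cite[Chapter 6]{Top06}) and the Cauchy--Schwarz inequality give
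\begin{align*}
\frac{\mathrm d}{\mathrm dt}\FF_t=2\int_M|\Ric+\na^2f|^2\dd\nu_{x^*;t}\ge\frac2n\FF_t^2.
\end{align*}
If $\FF_t>0$, then $\FF$ stays positive, and $\FF_t^{-1}\ge\FF_t^{-1}-\FF_{t'}^{-1}\ge\frac2n(t'-t)$ for $t<t'<\tf(x^*)$. Let $t'\nearrow\tf(x^*)$.
\end{proof}

The second is the Gaussian concentration of Hein--Naber \cite{HN14}. We prove it by the semigroup method of \cite{Led92}.

\begin{lem}\label{lem:concentration}
Let $s<\tf(x^*)$, $\lambda\in\mathbb R$, and $f\in C^\infty(M)$ with $|\na f|_{g(s)}\le1$. Then
\begin{align*}
\int_M e^{\lambda f}\dd\nu_{x^*;s}\le\exp\left(\lambda\int_M f\dd\nu_{x^*;s}+\lambda^2(\tf(x^*)-s)\right).
\end{align*}
\end{lem}

\begin{proof}
Solve $\square u=0$ with $u(\cdot,s)=f$. Since $|\na u|\le1$, we have
\begin{align*}
\square e^{\lambda u+\lambda^2t}=\lambda^2(1-|\na u|^2)e^{\lambda u+\lambda^2t}\ge0.
\end{align*}
Integrate \eqref{eq:duality} for this function from $s$ to $\tf(x^*)$, and use $u(x^*)=\int_M f\dd\nu_{x^*;s}$.
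\end{proof}

The third is Hamilton's gradient estimate \cite{Ham93}, which Zhang \cite{Zha06} carried over to the Ricci flow.

\begin{lem}\label{lem:gradient}
If $\square u=0$ and $0<u<1$ on $M\times[s,s+1]$, then $|\na\sqrt{-\log u}|\le\frac12$ at time $s+1$.
\end{lem}

\begin{proof}
Using \eqref{eq:bochner}, we compute
\begin{align*}
\square\frac{|\na u|^2}{u}=-\frac2u\left|\na^2u-\frac{\na u\otimes\na u}{u}\right|^2\le0,\qquad\square(u\log u)=-\frac{|\na u|^2}{u}.
\end{align*}
Thus $(t-s)|\na u|^2/u+u\log u$ is a subsolution of the heat equation. It is negative at time $s$, hence at time $s+1$. There we obtain $|\na\log u|^2\le-\log u$, which is the claim.
\end{proof}

\section{Conditional entropy of conjugate heat kernels}\label{sec:entropy}

In this section, we fix spacetime points $x_1^*,\dots,x_m^*$ and write
\begin{align*}
t_j=\tf(x_j^*),\qquad\nu_{j;t}=\nu_{x_j^*;t},\qquad v_j=K(x_j^*;\cdot,\cdot),\qquad v=v_1+\dots+v_m.
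\end{align*}

\begin{defn}[Conditional entropy]
For $t<t_*:=\min_jt_j$, set
\begin{align*}
\EE(t):=\frac1m\sum_{j=1}^m\int_M\log\frac{v}{v_j}\dd\nu_{j;t}.
\end{align*}
\end{defn}

We first bound the growth of $\EE$ backward in time. The bound does not depend on $m$.

\begin{prop}[Growth]\label{prop:growth}
If $s_0\le s<t_*$ and $s_0-1\in\III^{++}$, then
\begin{align*}
\EE(s_0)\le\EE(s)+\frac n2\log\frac{(t_*-s_0)(s-s_0+1)}{t_*-s}.
\end{align*}
\end{prop}

\begin{proof}
We have $m\EE=\int_Mv\log v\dd V_{g(t)}-\sum_j\int_Mv_j\log v_j\dd V_{g(t)}$. By \eqref{eq:F},
\begin{align*}
\EE'(t)=\frac1m\FF_t(v)-\frac1m\sum_j\FF_t(v_j)\ge-\frac{n}{2(t-s_0+1)}-\frac{n}{2(t_*-t)}.
\end{align*}
For the first term we used $\FF_t(v)\ge m\min_M\scal(\cdot,t)$ and \eqref{eq:scal}, and for the second, Lemma \ref{lem:perelman}. Integrate over $[s_0,s]$.
\end{proof}

Next, we show that $\EE$ is small when the kernels are far apart compared with their width.

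\begin{prop}[Upper bound]\label{prop:upper}
Suppose that $s<t_j\le s+\theta$ for all $j$, and that $W^s(x_j^*,x_k^*)\ge\ep>0$ for all $j\ne k$. Then
\begin{align*}
\EE(s)\le m\,e^{-\ep^2/(16\theta)}.
\end{align*}
\end{prop}

\begin{proof}
We work at time $s$. Fix $j\ne k$ and put $\lambda=\ep/(4\theta)$. Let $f$ be smooth with $|\na f|\le1$, and set $\kappa=\int_Mf\dd\nu_{k;s}-\int_Mf\dd\nu_{j;s}$. After adding a constant to $f$, these two integrals equal $\kappa/2$ and $-\kappa/2$. By Lemma \ref{lem:concentration},
\begin{align*}
\int_M\sqrt{v_jv_k}\dd V_{g(s)}\le\frac12\int_M\left(e^{\lambda f}v_j+e^{-\lambda f}v_k\right)\mathrm{d}V_{g(s)}\le e^{\lambda^2\theta-\lambda\kappa/2}.
\end{align*}
The supremum of $\kappa$ over all such $f$ is at least $\ep$. Hence the left-hand side is at most $e^{-\ep^2/(16\theta)}$.

Since $\log(1+y)\le\sqrt y$ for $y\ge0$, we also have
\begin{align*}
v_j\log\frac v{v_j}\le v_j\Big(\sum_{k\ne j}\frac{v_k}{v_j}\Big)^{1/2}\le\sum_{k\ne j}\sqrt{v_jv_k}.
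\end{align*}
Integrate over $M$ and average over $j$.
\end{proof}

Finally, if the kernels are a bounded distance apart, then one unit of time earlier $\EE$ equals $\log m$ to leading order.

\begin{prop}[Lower bound]\label{prop:lower}
Let $p^*$ be a spacetime point, and let $b\le\min\{t_*,\tf(p^*)\}$ with $b-1\in\III^{++}$. If $W^b(p^*,x_j^*)\le L$ for all $j$, then
\begin{align*}
\EE(b-1)\ge\log m-L\sqrt{\log(2m)}.
\end{align*}
\end{prop}

\begin{proof}
Solve $\square u_j=0$ on $M\times[b-1,b]$ with $u_j=v_j/(2v)$ at time $b-1$. Then $u_j>0$ and $\sum_ju_j\equiv\frac12$. Put
\begin{align*}
\varphi(y)=\sqrt{-\log y},\qquad w_j=\varphi(u_j(\cdot,b)),\qquad A=\varphi\Big(\frac1{2m}\Big)=\sqrt{\log(2m)}.
\end{align*}
On $(0,\frac12]$ we have $\varphi''=(2\varphi^2-1)/(4y^2\varphi^3)>0$. By convexity, $\frac1m\sum_jw_j\ge A$ at every point of $M$. Lemma \ref{lem:gradient} gives $|\na w_j|\le\frac12$, so by \eqref{eq:KR},
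\begin{align}\label{eq:mean}
\frac1m\sum_j\int_Mw_j\dd\nu_{j;b}\ge\frac1m\sum_j\int_Mw_j\dd\nu_{p^*;b}-\frac L2\ge A-\frac L2.
\end{align}

Since $\square(-\log u_j)=-|\na\log u_j|^2\le0$, the integral $\int_M(-\log u_j)\dd\nu_{j;t}$ is nonincreasing in $t$ by \eqref{eq:duality}. Compare its values at $b-1$ and $b$, and then use $w_j^2\ge2Aw_j-A^2$ and \eqref{eq:mean}:
\begin{align*}
\EE(b-1)+\log2\ge\frac1m\sum_j\int_Mw_j^2\dd\nu_{j;b}\ge A^2-LA.
\end{align*}
As $A^2=\log m+\log2$, this is the assertion.
\end{proof}

\section{Packing estimate and Ricci flow limit spaces}\label{sec:limit}

For completeness, we begin with the elementary properties of $d^*$, which are also proved in \cite[Section 3]{FL25}.

\begin{lem}\label{lem:metric}
The function $d^*$ is a metric on $M\times\III^+$, and
\begin{align}\label{eq:holder}
|\tf(x^*)-\tf(y^*)|\le d^*(x^*,y^*)^2.
\end{align}
\end{lem}

\begin{proof}
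Finiteness, symmetry, $d^*(x^*,x^*)=0$ and \eqref{eq:holder} can be read off from \eqref{eq:dstar}. If $d^*(x^*,y^*)=0$, then $x^*=(x,t)$ and $y^*=(y,t)$ for some $t$, and $W^{\tau_k}(x^*,y^*)\to0$ for some $\tau_k\to t$. By \eqref{eq:KR} and the continuity stated before \eqref{eq:duality}, $f(x)=f(y)$ for every $f\in C^\infty(M)$. Hence $x=y$.

Let $r>d^*(x^*,y^*)$ and $r'>d^*(y^*,z^*)$, and choose times $\tau$ and $\tau'$ in \eqref{eq:dstar} that witness these inequalities. By symmetry we may assume $\tau\le\tau'$. Since $\tau'\le\tf(y^*)\le\tau+r^2$, the times of all three points lie in $[\tau,\tau+r^2+r'^2]$. By monotonicity,
\begin{align*}
W^\tau(x^*,z^*)\le W^\tau(x^*,y^*)+W^{\tau'}(y^*,z^*)<r+r'.
\end{align*}
Thus $d^*(x^*,z^*)\le r+r'$, and the triangle inequality follows.
\end{proof}

We now combine the three propositions of Section \ref{sec:entropy}.

\begin{proof}[Proof of Theorem \ref{thm:packing}]
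Replacing $g(t)$ by $r^{-2}g(r^2t)$ divides $d^*$ by $r$ and $T$ by $r^2$. We may therefore assume $r=1$ and $\sigma T\ge2$. Assume $N\ge1$, and set
\begin{align*}
b=\max\{\tf(p^*)-L^2,\,-(1-\sigma)T\},\qquad\ell=\log(2N),\qquad\delta=\frac{\ep^2}{32\ell}.
\end{align*}
Then $b\le\tf(p^*)$, $b-2\in\III^{++}$, $\ell>\frac12$ and $2\delta<\ep^2\le1$.

For $x^*\in B^*(p^*,L)$, choose a time $\tau$ in \eqref{eq:dstar} that witnesses $d^*(p^*,x^*)<L$. Then $b\le\tau\le\tf(p^*)\le b+L^2$ and $\tau\le\tf(x^*)<\tau+L^2$. Together with monotonicity, this gives
\begin{align}\label{eq:ball}
b\le\tf(x^*)<b+2L^2,\qquad W^b(p^*,x^*)<L.
\end{align}
Cover $[b,b+2L^2]$ by at most $3L^2/\delta$ intervals of length $\delta$. One of them contains the times of $m$ of the given points, where
\begin{align}\label{eq:pigeon}
\frac{\delta N}{3L^2}\le m\le N.
\end{align}
Call these points $x_1^*,\dots,x_m^*$, and define $t_j$, $t_*$ and $\EE$ as in Section \ref{sec:entropy}.

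Put $s=t_*-\delta$, so that $s<t_j\le s+2\delta$. Since $t_*\in\III$ and $\delta<\sigma T$, we have $s\in\III^+$. Taking $\tau=s$ in \eqref{eq:dstar}, we find for $j\ne k$ that
\begin{align*}
\ep\le d^*(x_j^*,x_k^*)\le\max\big\{\sqrt{2\delta},\,W^s(x_j^*,x_k^*)\big\}.
\end{align*}
As $\sqrt{2\delta}<\ep$, it follows that $W^s(x_j^*,x_k^*)\ge\ep$. Proposition \ref{prop:upper} with $\theta=2\delta$ yields $\EE(s)\le me^{-\ell}\le1$.

By \eqref{eq:ball}, Proposition \ref{prop:lower} applies. Proposition \ref{prop:growth} applies with $s_0=b-1\le s$, where $t_*-s_0\le3L^2$ and $s-s_0+1\le4L^2$. Therefore
\begin{align*}
\log m-L\sqrt\ell\ \le\ \EE(b-1)\ \le\ 1+\frac n2\log\frac{12L^4}{\delta}.
\end{align*}
Inserting \eqref{eq:pigeon} and the value of $\delta$, we obtain
\begin{align*}
\ell\le\frac{n+2}{2}\log\frac{\ell}{\ep^2}+L\sqrt\ell+C(n,L)\le B+C_0\sqrt\ell,
\end{align*}
where $B=(n+2)|\log\ep|$ and $C_0=C_0(n,L)$. Hence $\sqrt\ell\le\sqrt B+C_0$, and so $\ell\le B+C_0\sqrt B+C_0^2$. Exponentiating proves the theorem.
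\end{proof}

What remains is Gromov's diagonal argument, which we write out in order to keep track of the time functions. The convergence in Theorem \ref{thm:main} has its usual meaning (see \cite[Definition 8.1.1]{BBI01}), together with convergence of the time functions. That is, given $D>\rho>0$, for all large $i$ there is a map $\psi_i:B^*(p_i^*,D)\to Z$ with $\psi_i(p_i^*)=p_\infty$ which changes distances and times by less than $\rho$, and whose image comes within $\rho$ of every point of $B_Z(p_\infty,D-\rho)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Pass to a subsequence along which $\tf_i(p_i^*)$ is bounded. Apply Theorem \ref{thm:packing} with $r=\min\{1,\sqrt{\sigma T/2}\}$, $L=q/r$ and $\ep=1/q$, where $q\ge1$ is an integer. A maximal separated set is a net, so $B^*(p_i^*,q)$ contains a $1/q$-net of $N_q$ points, with repetitions allowed and $N_q$ independent of $i$. List $p_i^*$, followed by these nets for $q=1,2,\dots$, as a sequence $x_{i,0}^*,x_{i,1}^*,\dots$, and put $k_q=N_1+\dots+N_q$.

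For fixed $k$ and $l$, the numbers $d_i^*(x_{i,k}^*,x_{i,l}^*)$ are bounded in $i$. By \eqref{eq:holder}, so are the numbers $\tf_i(x_{i,k}^*)$. Along a diagonal subsequence, all of them converge. The limits of the distances define a pseudometric on the set of indices. Let $(Z,d_Z)$ be the completion of its metric quotient, let $z_k\in Z$ be the class of $k$, and put $p_\infty=z_0$. Then $Z$ is complete and separable. By \eqref{eq:holder} and the closedness of $\III$, the assignment $\tf(z_k)=\lim_i\tf_i(x_{i,k}^*)$ is well defined and extends to a function $\tf:Z\to\III$ with $|\tf(x)-\tf(y)|\le d_Z(x,y)^2$.

If $z_k\in B_Z(p_\infty,q)$, then $x_{i,k}^*\in B^*(p_i^*,q)$ for large $i$, so $z_k$ is at distance at most $1/q$ from $\{z_0,\dots,z_{k_q}\}$. By density, the same holds for every point of $B_Z(p_\infty,q)$. Thus bounded subsets of $Z$ are totally bounded, and the closed ones are compact.

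Given $D>\rho>0$, fix $q>\max\{D,3/\rho\}$. For $x^*\in B^*(p_i^*,D)$, set $\psi_i(x^*)=z_k$, where $k$ is the least index with $d_i^*(x^*,x_{i,k}^*)\le1/q$. Then $k\le k_q$ and $\psi_i(p_i^*)=p_\infty$. As only finitely many indices occur, $\psi_i$ changes distances by at most $2/q+o(1)$ and times by at most $q^{-2}+o(1)$, uniformly as $i\to\infty$. Finally, each point of $B_Z(p_\infty,D-\rho)$ is within $1/q$ of some $z_k\in B_Z(p_\infty,D)$ with $k\le k_q$. For large $i$ and all such $k$, the point $x_{i,k}^*$ lies in $B^*(p_i^*,D)$, and $d_Z(\psi_i(x_{i,k}^*),z_k)\le1/q+o(1)$. Hence $\psi_i$ has the required properties for large $i$.
\end{proof}

We close the section with the additional assertion of \cite[Theorem 3.20]{FL25}. Here we follow Fang and Li, and use the existence of $H_n$-centers \cite[Proposition 3.12]{Bam20a}: on a closed Ricci flow, for every $x^*$ and $s<\tf(x^*)$ there is $y\in M$ such that
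\begin{align}\label{eq:center}
\int_Md_{g(s)}^2(y,\cdot)\dd\nu_{x^*;s}\le H_n(\tf(x^*)-s),\qquad H_n=\frac{(n-1)\pi^2}{2}+4.
\end{align}

\begin{prop}\label{prop:image}
In Theorem \ref{thm:main}, the set $\tf(Z)$ is $\III\cap(-\infty,t_e]$ or $\III\cap(-\infty,t_e)$ for some $t_e\in[\tf(p_\infty),0]$.
\end{prop}

\begin{proof}
Put $t_e=\sup_Z\tf$, and let $s\in\III$ with $s<t_e$. By density, $\tf(z_k)>s$ for some $k$. For large $i$, choose $y_i$ as in \eqref{eq:center} for $x^*=x_{i,k}^*$. Taking $\tau=s$ in \eqref{eq:dstar} gives $d_i^*(x_{i,k}^*,(y_i,s))^2\le H_n(\tf_i(x_{i,k}^*)-s)$. So $(y_i,s)\in B^*(p_i^*,D)$ for a fixed $D$. Applying the maps $\psi_i$ with $\rho\to0$, we obtain a bounded sequence in $Z$ whose times tend to $s$. It has a limit point, and hence $s\in\tf(Z)$.
\end{proof}

\section{Further discussions}\label{sec:further}

\subsection*{The packing exponent}

The volume argument of \cite{FL25} bounds the packing number by a constant times $\ep^{-n-2}$. Theorem \ref{thm:packing} carries the extra factor $e^{C\sqrt{|\log\ep|}}$, which grows more slowly than any positive power of $1/\ep$. This loss has no effect on Theorem \ref{thm:main}. The estimate still shows that bounded subsets of $Z$ have upper box dimension at most $n+2$.

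\subsection*{The role of the Ricci flow equation}

Propositions \ref{prop:upper} and \ref{prop:lower} do not involve the dimension. Their proofs need only the inequality $\le$ in \eqref{eq:bochner}, so they hold for super Ricci flows, $\partial_tg\ge-2\Ric$. The dimension and the full equation enter Theorem \ref{thm:packing} only through Proposition \ref{prop:growth}.

Some such input is necessary. Let $T<+\infty$, and on a flat torus $(M,g_0)$ consider the super Ricci flows $g_i(t)=a_i(t)^2g_0$, where $a_i$ is smooth and nondecreasing, $a_i=1$ on $[-T,-(1-\sigma)T]$, and $a_i=i$ on $[-T/2,0]$. Their $d^*$-diameters are at most $\max\{\sqrt T,\operatorname{diam}(M,g_0)\}$. For $\tau\ge-T/2$, the kernels based at time $0$ are projections of Euclidean Gaussians, so
\begin{align*}
W^\tau((x,0),(y,0))\ge i\,d_{g_0}(x,y)-2\sqrt{nT}.
\end{align*}
Every finite subset of $M\times\{0\}$ is therefore $\sqrt{T/2}$-separated for large $i$. Thus Theorem \ref{thm:main} fails for super Ricci flows, in contrast with the $\mathbb F$-compactness theorem of \cite{Bam23}.

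\end{document}
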